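# A short proof of Sason's bound on the average check degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sason gave an explicit lower bound, of order $\log(1/\varepsilon)$, on the average check degree of a binary linear code that operates reliably at a fraction $1-\varepsilon$ of the capacity of a symmetric channel. We prove the full theorem in about a page, with the same constants and including its universal and erasure-channel forms. The idea is to send an uncoded, uniformly random word instead of a codeword. The posterior distribution is then a product measure, and the theorem follows from the chain rule, Fano's inequality and the concavity of one function. The argument needs no rank assumption, and it extends to nonlinear checks.

## 1. The theorem

We write bits as $\pm1$ and measure entropy in bits. Let $h$ be the binary entropy function and $h^{-1}:[0,1]\to[0,\frac12]$ its inverse. A conditional entropy $H(X\mid Y)$ is the expected entropy of the posterior law of $X$. Here $X$ always takes finitely many values, while $Y$ may be arbitrary.

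**The channel.** Fix a memoryless channel with inputs $\pm1$ that is *symmetric*: some involution $y\mapsto\bar y$ of the output space exchanges the two output distributions. Let $U_1$ be a uniform input, $V_1$ its output, and $L$ the log-likelihood ratio of $V_1$. The capacity is $C=1-H(U_1\mid V_1)$. We assume $0<C<1$, which excludes only the useless and noiseless channels, where the formulas below degenerate. Put
$$
T_1=\mathbb E[U_1\mid V_1]=\tanh(L/2),\qquad g=\mathbb E\,T_1^2 .
$$
By symmetry, $T_1^2$ has the same law under either input, so $g$ is the parameter called $g_1$ in [1].

**The code.** Let $A_1,\dots,A_m\subseteq\{1,\dots,n\}$, with $m\ge1$, be the supports of the rows of a parity-check matrix. The code and its average check degree are
$$
\mathcal C=\Big\{x\in\{\pm1\}^n:\ \prod_{i\in A_j}x_i=1\text{ for all }j\Big\},
\qquad a=\frac1m\sum_{j=1}^m|A_j| .
$$
A uniform codeword $X$ is sent, $Y$ is received, and any decoder is applied. If the decoder has block error probability $P_B$, put $\delta=P_B+h(P_B)/n$. Alternatively, if it has average error probability $P_b$ on the information bits, put $\delta=h(P_b)$.

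**Theorem 1** (Sason [1, Theorem 1]). *Let $0<\varepsilon<1$ and $r=1-(1-\varepsilon)C$, and suppose that $m\le rn$.*

*(a) For either choice of $\delta$ with $\delta\le 1-C$,*
$$
a\ \ge\ \frac{2}{\ln(1/g)}\,\ln\frac{1}{1-2h^{-1}\!\left(\frac{1-C-\delta}{r}\right)} .\tag{1}
$$

*(b) The same bound holds with $g$ replaced by $C$. It then depends on the channel only through its capacity.*

*(c) On the binary erasure channel with erasure probability $p$, if the decoder has bit erasure probability $P_b$, then*
$$
a\ \ge\ \frac{\ln\left(1+\frac{p-P_b}{(1-p)\varepsilon+P_b}\right)}{\ln\frac1{1-p}} .\tag{2}
$$

For a full-rank matrix the rate is $R=1-m/n$, so $m\le rn$ is exactly Sason's hypothesis $R\ge(1-\varepsilon)C$. We do not assume full rank. The condition $\delta\le1-C$ says only that the right side of (1) is defined.

## 2. Previous work and what is new

Gallager [2] showed that codes of bounded check degree cannot achieve the capacity of the binary symmetric channel. Burshtein, Krivelevich, Litsyn and Miller [3] extended this to all symmetric channels. Sason and Urbanke [4] obtained the $\log(1/\varepsilon)$ law for the average degree, and (2) for $P_b=0$. Wiechman and Sason [5] removed the quantization of the output used in [3, 4], and Sason [1] derived Theorem 1 from their entropy inequality. See [6, §4.11] for a textbook treatment of the entropy bound.

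The simplest complete proof of Theorem 1 that I know in the literature is the one in [1, §II-C, §IV-A, Appendix II], which builds on [5]. It has five stages.

1. Replace the channel by an equivalent one whose output is the sign and magnitude of $L$, with random tie-breaking.
2. Bound the entropy of that channel's output. The entropies of the magnitudes are carried along until they cancel, and the sign vector is split into a syndrome and an index within a coset.
3. Write the entropy of each syndrome bit as a multiple integral. Evaluate it with the power series of $h$, in terms of all the moments $g_k=\mathbb E\,T_1^{2k}$.
4. Prove $g_k\ge g^k$, apply Jensen's inequality term by term, and sum the series again.
5. Evaluate the series separately for (c), and expand the capacity in a further series for (b).

Redundant checks require an additional argument [1, Appendix I]. Stages 1–3 also underlie the parallel-channel version [7], and the later single-check estimate in [8, Proposition 2.5.1] again uses the power series.

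**What is new is the proof.** It makes two changes.

* We analyse a different experiment, in which the input is uniform on all of $\{\pm1\}^n$. The syndrome is that of the *input*, and the receiver does not know it. One use of the chain rule then replaces stages 1 and 2. There is no auxiliary channel, output entropy or coset index.
* We use only the second moment of a posterior mean. One concavity inequality, (3) below, replaces stages 3–5 and gives all three parts of the theorem. There is no power series, higher moment or multiple integral.

The individual ingredients are classical. Bounding the entropy of a syndrome check by check is Gallager's idea, as is the product rule for the mean of a parity [2]. We keep both, and we use Fano's inequality as in [1]. Describing a random word by its syndrome to a receiver with side information goes back to Wyner [9]. The concavity in Step 1 is implicit in the series of [5], and its consequence (4) is known from [10] and [1, Lemma 5].

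No result of these papers is assumed below. We use only the chain rule and subadditivity of entropy, and the inequalities of Jensen and Fano.

## 3. Proof of Theorem 1

### Step 1. The entropy of one bit

A $\pm1$ variable with mean $t$ has entropy $\varphi(t^2)$, where
$$
\varphi(u)=h\Big(\frac{1-\sqrt u}{2}\Big),\qquad 0\le u\le1 .
$$
This function is continuous, with $\varphi(0)=1$ and $\varphi(1)=0$. It is decreasing and concave, because on $(0,1)$
$$
-2\ln2\cdot\varphi'(u)=\frac{\operatorname{artanh}\sqrt u}{\sqrt u}=\int_0^1\frac{ds}{1-us^2}
$$
is positive and increasing. A concave function lies above its chord and satisfies Jensen's inequality. So every random variable $Q\in[0,1]$ satisfies
$$
1-\mathbb EQ\ \le\ \mathbb E\,\varphi(Q)\ \le\ \varphi(\mathbb EQ),\tag{3}
$$
with equality on the left if $Q$ takes only the values $0$ and $1$.

Taking $Q=T_1^2$ gives
$$
1-g\ \le\ 1-C\ \le\ \varphi(g).\tag{4}
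$$
In particular, $0<C\le g<1$.

### Step 2. Send an uncoded word

Let $U$ be uniform on $\{\pm1\}^n$ and let $V$ be its channel output. Let $S=(S_1,\dots,S_m)$ be the syndrome of $U$, where $S_j=\prod_{i\in A_j}U_i$. The pairs $(U_i,V_i)$ are independent, and $S$ is a function of $U$. Hence
$$
\begin{aligned}
n(1-C)=H(U\mid V)&=H(U\mid S,V)+H(S\mid V)\\
&\le H(U\mid S,V)+\sum_{j=1}^mH(S_j\mid V).
\end{aligned}\tag{5}
$$

*The first term equals $H(X\mid Y)$.* Given the value of $S$, the word $U$ is uniform on a coset $w\mathcal C$. Replace $(U_i,V_i)$ by $(-U_i,\bar V_i)$ wherever $w_i=-1$. By the symmetry of the channel, this invertible relabelling turns the conditional law of $(U,V)$ into the law of $(X,Y)$.

*The other terms are explicit.* Given $V$, the bits $U_i$ are independent, with means $T_i=\mathbb E[U_i\mid V_i]$. So $S_j$ has conditional mean $\prod_{i\in A_j}T_i$. Choose $J$ uniformly from $\{1,\dots,m\}$, independently of everything else, and put $Q=\prod_{i\in A_J}T_i^2$. Then (5) reads
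$$
n(1-C)\ \le\ H(X\mid Y)+m\,\mathbb E\,\varphi(Q).\tag{6}
$$
Since the $T_i$ are independent, the inequality of arithmetic and geometric means gives
$$
\mathbb EQ=\frac1m\sum_{j=1}^m g^{|A_j|}\ \ge\ g^{a}.\tag{7}
$$

### Step 3. Apply Fano's inequality and solve for $a$

The codeword $X$ is determined by its $k\le n$ information bits. Fano's inequality for the whole word gives $H(X\mid Y)\le h(P_B)+kP_B$. Applied to each information bit, with error probabilities $P_1,\dots,P_k$, it gives $H(X\mid Y)\le\sum_i h(P_i)\le k\,h(P_b)$. In either case $H(X\mid Y)\le n\delta$.

**(a)** By (3) and (7), $\mathbb E\,\varphi(Q)\le\varphi(g^a)$. Since $m\le rn$, (6) gives
$$
1-C-\delta\ \le\ r\,h\Big(\frac{1-g^{a/2}}2\Big).\tag{8}
$$
Thus $g^{a/2}\le1-2h^{-1}\big((1-C-\delta)/r\big)$. Taking logarithms gives (1).

**(b)** By (4), $0<\ln(1/g)\le\ln(1/C)$. Replacing $g$ by $C$ therefore cannot increase the right side of (1).

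**(c)** On the erasure channel, an information bit that the decoder does not erase is known, and an erased one has entropy at most $1$. So $H(X\mid Y)\le nP_b$.

Here $T_i^2\in\{0,1\}$ and $g=C=1-p$. The equality case of (3), together with (7), gives
$$
\mathbb E\,\varphi(Q)=1-\mathbb EQ\le1-(1-p)^a .
$$
Now (6) yields $p\le P_b+r\big(1-(1-p)^a\big)$. Since $r=p+(1-p)\varepsilon$, this rearranges to
$$
(1-p)^{-a}\ \ge\ \frac{r}{r-p+P_b}=1+\frac{p-P_b}{(1-p)\varepsilon+P_b}.
$$
Taking logarithms gives (2). $\qquad\blacksquare$

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### The companion statements in [1]

*Extremal channels.* Inequality (4) says that
$$
C\le g\le\big(1-2h^{-1}(1-C)\big)^2 .
$$
Equality holds on the left for the erasure channel, where $T_1^2\in\{0,1\}$. It holds on the right for the binary symmetric channel, where $T_1^2$ is constant. This is [1, Lemma 5].

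*Ensembles.* Inequality (8) holds for every parity-check matrix with $m\le rn$, whatever its rank and whatever the size of $\delta$. Average it over an ensemble with fixed $n$, $m$ and $a$. Since $\delta$ is a concave function of the error probability, parts (a) and (b) hold with the ensemble-average error probability. Part (c) follows in the same way from its inequality that is linear in $P_b$. Cancelling repeated edges of a Tanner graph only lowers $a$, so such edges do no harm.

*Degree distributions.* Let $\Gamma_d$ be the fraction of checks of degree $d$. Applying (3) to each check separately gives $H(S_j\mid V)\le\varphi(g^{|A_j|})$. Then (5) gives
$$
\sum_d\Gamma_d\big(1-\varphi(g^d)\big)\ \le\ \frac{\varepsilon C+\delta}{r}.
$$
This is the constraint behind the bounds on check-degree distributions in [1, Theorem 2 and §V-C].

*The Wiechman–Sason inequality.* Expanding $\varphi$ in its power series and using $\mathbb EQ^k=\sum_d\Gamma_d\,g_k^d$ turns (6) into the entropy inequality of [5]. So Step 2 also reproves that result without loss.

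### Nonlinear checks and asymmetric channels

Inequality (5) uses neither the linearity of the checks nor the symmetry of the channel, provided $C$ is read as $I(U_1;V_1)$. This leads to a more general statement.

For $f:\{\pm1\}^n\to\{\pm1\}$, the *average sensitivity* $s(f)$ is the expected number of coordinates of a uniform input whose flip changes $f$. A parity of $d$ bits has average sensitivity $d$, and any function of $d$ bits has average sensitivity at most $d$.

**Theorem 2.** *Let $U$ be uniform on $\{\pm1\}^n$. Let $V$ be its output through any binary-input memoryless channel with $g=\mathbb E\big[\mathbb E[U_1\mid V_1]^2\big]>0$. Let $S_j=f_j(U)$ for arbitrary functions $f_1,\dots,f_m:\{\pm1\}^n\to\{\pm1\}$, and put $a=\frac1m\sum_js(f_j)$. Then*
$$
H(U\mid S,V)\ \ge\ n\,H(U_1\mid V_1)-m\,h\Big(\frac{1-g^{a/2}}2\Big).
$$

*Proof.* Write a $\pm1$-valued function as $f(x)=\sum_A\hat f(A)\prod_{i\in A}x_i$. We use the standard identities [11, Chapters 1–2]
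$$
\sum_A\hat f(A)^2=1,\qquad \sum_A|A|\,\hat f(A)^2=s(f).
$$
The $U_i$ are independent given $V$, so $\mathbb E[f(U)\mid V]=\sum_A\hat f(A)\prod_{i\in A}T_i$. The $T_i$ are independent with mean zero, so these products are orthogonal. By Jensen's inequality,
$$
\mathbb E\big[\mathbb E[f(U)\mid V]^2\big]=\sum_A\hat f(A)^2g^{|A|}\ \ge\ g^{s(f)} .
$$
With $J$ as before, $Q=\mathbb E[S_J\mid V,J]^2$ therefore satisfies $\mathbb EQ\ge\frac1m\sum_jg^{s(f_j)}\ge g^a$. By (3),
$$
\sum_jH(S_j\mid V)=m\,\mathbb E\,\varphi(Q)\le m\,\varphi(g^a).
$$
The chain rule, as in (5), completes the proof. $\blacksquare$

By Fano's inequality, the bound (1), with $C=I(U_1;V_1)$, therefore holds for the average sensitivity of any encoder that compresses a uniform binary source to $m\le rn$ bits for a decoder with side information $V$. Theorem 2 averages over the values of $S$. It makes no claim about a single nonlinear code $\{u:f_1(u)=\dots=f_m(u)=1\}$.
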